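\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\alphas}{\boldsymbol\alpha}
\newcommand{\betas}{\boldsymbol\beta}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\HFL}{\widehat{\mathit{HFL}}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\half}{\tfrac12}

\title{The Whitehead double and longitude Floer homology by one Dehn twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
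We give a short proof of Eftekhary's theorem that the knot Floer homology of the
Whitehead double of a knot $K$, in Alexander grading $\pm1$, is the longitude Floer
homology of $K$. One Dehn twist of the meridian turns a Heegaard diagram for $K$ into
a diagram for the double on the same surface, in which the two complexes have the same
generators and the same holomorphic disks. The proof works over $\Z$ and preserves the
relative Maslov grading. We also shorten the proof that longitude Floer homology
determines the genus.
\end{abstract}

\maketitle

\section{Introduction and main results}

To a knot $K\subset S^3$, Ozsv\'ath and Szab\'o \cite{OS-knot} and Rasmussen \cite{Ras}
attach the knot Floer homology groups $\HFK(K,a)$, $a\in\Z$. To compute them, one
completes a Heegaard diagram of the exterior of $K$ with a meridian, and places a base
point on each side of this curve. Eftekhary \cite{Ef} used the Seifert longitude in
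place of the meridian. The outcome is the \emph{longitude Floer homology}
\[
\HFL(K)=\bigoplus_{s\in\frac12+\Z}\HFL(K,s),
\]
each summand of which has a relative Maslov grading. All coefficients are in $\Z$.

We give short proofs of the three results stated in the introduction of \cite{Ef}.
The first two concern the genus.

\begin{thm}\label{thm:genus}
Let $K\subset S^3$ have genus $g>0$. For every $s$, the relatively graded groups
$\HFL(K,s)$ and $\HFL(K,-s)$ are isomorphic. They vanish for $s>g-\half$ and are
nonzero for $s=g-\half$.
\end{thm}

\begin{cor}\label{cor:fibered}
If moreover $K$ is fibered, then $\HFL(K,\pm(g-\half))\cong\Z\oplus\Z$.
\end{cor}

The main result concerns the Whitehead double $K_L$ of $K$. Take an annulus with core
$K$ whose boundary curves have linking number zero, and cut it open to a long band. The
knot $K_L$ is the boundary of this band, with its two short ends hooked together by a
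full twist. We allow either sign for this clasp.

\begin{thm}\label{thm:main}
For every knot $K\subset S^3$ there are isomorphisms of relatively $\Z$-graded abelian
groups
\[
\HFK(K_L,\pm1)\cong\bigoplus_{s\in\frac12+\Z}\HFL(K,s).
\]
For suitable Heegaard diagrams they come from isomorphisms of chain complexes.
\end{thm}

The Maslov index compares only generators with the same $s$. We will extend it to the
whole direct sum by an explicit formula, and prove the theorem for the extended grading
as well.

The proof rests on one observation. A Dehn twist of the meridian turns a diagram for $K$
into a diagram for $K_L$, with the surface and all other curves unchanged. Outside a
small disk, the new curve consists of the meridian and four parallel copies of the
longitude, and these copies lie in Alexander gradings $0,1,0,-1$. A holomorphic disk
counted in grading $\pm1$ cannot cover any part of the small disk, so it is a
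holomorphic disk of the longitude diagram. No handle is added, no generators are
cancelled, and no moduli space has to be evaluated or deformed. The argument consists of
Lemma~\ref{lem:cut} and Sections~\ref{sec:diagram} and~\ref{sec:computation}. It does
not use Section~\ref{sec:basic} or any result of \cite{Ef}.

\medskip
\noindent\textbf{Earlier work.}\quad
The proof of Theorem~\ref{thm:main} in \cite{Ef} glues a genus five diagram of the
pattern to a diagram for $K$, lists the generators, and cancels some of them in pairs.
Hedden \cite[Sections 2--3]{He-Wh} glues in a genus two diagram instead, and identifies
the chain complexes for all twisted doubles. His is the closest earlier proof, and we
share with both the plan of isolating an extreme Alexander grading. One can also reach
the isomorphism by deplumbing a Hopf band from the genus one Seifert surface of $K_L$
and using sutured Floer homology; see \cite[Theorem 1.5]{Ju2} and
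\cite[Section 3]{Va}, and also \cite{Ni,CHS} on Murasugi sums. That route is brief
because the work is done by Juh\'asz's surface decomposition theorem. Finally, the
Whitehead pattern is known to have a genus one diagram, and Chen \cite{Chen} computes
satellites with such patterns by bordered Floer homology and immersed curves. We draw a
genus one diagram of the pattern directly on the Heegaard surface of $K$, and need
neither a decomposition theorem nor a pairing theorem. The idea of obtaining a satellite
by redrawing only the meridian is Hedden's, who used it for cables \cite{He-cable}.

For Theorem~\ref{thm:genus} we keep the finger move and the index calculation of
\cite[Section 3]{Ef}, but one turn of the finger and an induction replace the many turns
and the cancellation argument. As in \cite{Ef}, this part uses the fact that $\HFK$
detects the genus. Vafaee \cite[Section 3]{Va} computed the top group of $\HFL(K)$ by
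surface decomposition.

\section{Construction of the complexes}\label{sec:complexes}

Let $(\Sigma,\alphas,\betas_0)$ be a Heegaard diagram for the exterior $X$ of $K$, with
$\Sigma$ of genus $d\ge3$, $\alphas=\{\alpha_1,\dots,\alpha_d\}$ and
$\betas_0=\{\beta_2,\dots,\beta_d\}$. Choose a meridian $m$ and a Seifert longitude $l$
in $\Sigma-\betas_0$, crossing once at a point $v\notin\alphas$.

For a simple closed curve $b\subset\Sigma-\betas_0$, put
$\T_b=b\times\beta_2\times\dots\times\beta_d\subset\Sym^d(\Sigma)$. A \emph{generator} is
a point $\x\in\T_\alpha\cap\T_b$. It has exactly one coordinate on $b$, and we say that
$\x$ \emph{lies on} a subarc of $b$ if this coordinate does. The hat complex of a doubly
pointed diagram counts holomorphic disks of index one whose domains vanish at both base
points. When $b$ is a meridian or a longitude with a marked point, $C(b)$ denotes the hat
complex of $(\Sigma,\alphas,\{b\}\cup\betas_0)$ with base points on the two sides of $b$
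at the marked point. We mark $m$ and $l$ at $v$. By definition,
\[
H_*(C(m))=\HFK(K),\qquad H_*(C(l))=\HFL(K).
\]
The second diagram represents the core of the surgery in $S^3_0(K)$.

We use the following foundations.
\begin{enumerate}
\item[(a)] The homology of the hat complex, with its $\SpinC$ decomposition and relative
Maslov gradings, depends only on the oriented knot that the diagram represents
\cite{OS-knot}. The knot need not be null-homologous \cite{Ju1}. Admissibility is
automatic here, since our knot exteriors have $H_2=0$.
\item[(b)] A domain $D$ from $\x$ to $\y$ has index $\ind D=e(D)+n_\x(D)+n_\y(D)$
\cite[Corollary 4.10]{Lip}. Here $n_p$ is the average multiplicity around a point $p$,
$n_\x$ is the sum of $n_p$ over the coordinates of $\x$, and $e$ is the Euler measure.
Recall that $e$ is additive, and vanishes on the trace of an isotopy of a closed curve.
\item[(c)] For a knot in $S^3$ with base points $z,w$, the Alexander and Maslov gradings
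satisfy
\[
A(\x)-A(\y)=n_z(D)-n_w(D),\qquad M(\x)-M(\y)=\ind D-2n_w(D).
\]
The sum of the monomials $T^{A(\x)}$, weighted by the intersection signs of the
generators, is up to sign the symmetrized Alexander polynomial \cite{OS-knot}.
\end{enumerate}

Next we extend the Maslov grading of $C(l)$. Let $\x,\y$ be any two generators. Join them
by paths in $\alphas$ and in $\betas_0\cup(l-v)$, to get a $1$-cycle as for the boundary
of a domain from $\x$ to $\y$. Since $H_1(X)$ is freely generated by $m$, this cycle
bounds a $2$-chain $D$ after we add a unique combination of the curves in
$\alphas\cup\betas_0$ and a unique multiple $km$ of the meridian. Put
\begin{equation}\label{eq:gr}
\gr(\x,\y)=e(D)+n_\x(D)+n_\y(D)-2n_v(D).
\end{equation}
This does not change when $\Sigma$ is added to $D$. If $\x$ and $\y$ are in the same
$\SpinC$ class then $k=0$, and \eqref{eq:gr} is their relative Maslov grading. That
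$\gr$ is additive on all generators will follow from Proposition~\ref{prop:gr}.

Our only analytic step is a standard use of positivity of intersections.

\begin{lem}\label{lem:cut}
Let $\Delta\subset\Sigma-\alphas-\betas_0$ be a closed disk, and let
$b\subset\Sigma-\betas_0$ be a nonseparating curve. Suppose that
$b-\operatorname{int}\Delta$ is a union of arcs, which close up in $\Delta$ to meridians
or longitudes $b_1,\dots,b_r$. Mark each $b_i$ inside $\Delta$. Then the complex
generated by $\T_\alpha\cap\T_b$, in which we count only disks whose domains vanish on
$\Delta$, is isomorphic to $\bigoplus_i C(b_i)$. Corresponding disks have the same domain.
\end{lem}

\begin{proof}
Use one generic path of almost complex structures for all the curves, equal to the
standard structure near $\Delta\times\Sym^{d-1}(\Sigma)$. This is permitted: no generator
lies in that set, and transversality is achieved by perturbing near the generators, as in
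\cite[Section 3]{OS-3m1}.

Let $u$ be a holomorphic disk whose domain vanishes on $\Delta$, and let
$p\in\operatorname{int}\Delta$. The holomorphic hypersurface
$\{p\}\times\Sym^{d-1}(\Sigma)$ does not contain $u$. An interior intersection with it
would therefore be positive, and would persist when $p$ is moved slightly off $b$. This
would give $n_p(u)>0$. So the interior of $u$, and by continuity all of $u$, lies in
$\Sym^d(\Sigma^\circ)$, where $\Sigma^\circ=\Sigma-\operatorname{int}\Delta$.

In $\Sym^d(\Sigma^\circ)$, the torus $\T_b$ is the disjoint union of the pieces
$\T_{b_i}\cap\Sym^d(\Sigma^\circ)$. The $\T_b$ side of $u$ is connected, so it lies in
one piece, and $u$ is a disk of $C(b_i)$. Conversely, the domain of a disk of $C(b_i)$
vanishes on both halves of $\Delta$, and the same argument shows that it is a disk for
$b$. Thus the moduli spaces, and their linearized operators, are identical.

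It remains to compare signs. The space $\Sym^d(\Sigma^\circ)$ is homotopy equivalent to
the $d$-skeleton of a torus \cite{Ong}, so its $\pi_2$ vanishes. Also the curves
$\alphas\cup\betas_0$ are independent in $H_1(\Sigma^\circ)$. Hence two generators are
joined by at most one homotopy class of Whitney disks in $\Sym^d(\Sigma^\circ)$. The
coherent orientations coming from $b$ and from $b_i$ therefore agree after changing the
signs of some generators.
\end{proof}

\section{Basic properties: symmetry and genus}\label{sec:basic}

Let $P$ be a $2$-chain whose boundary is $l$ plus a combination of the curves in
$\alphas\cup\betas_0$. For a generator $\x$ of $C(m)$ or $C(l)$, consider the number
\begin{equation}\label{eq:s}
\half e(P)+n_\x(P)-n_v(P),
\end{equation}
which does not change when $\Sigma$ is added to $P$. On $C(m)$, with the base points
suitably labelled, it is the Alexander grading $A(\x)$ \cite[Proposition 1.3]{HL}. On
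$C(l)$, by \cite[Proposition 7.5]{OS-3m2}, it is the average of
$\half\langle c_1(\mathfrak s),[P]\rangle$ over the two $\SpinC$ structures $\mathfrak s$
that the base points assign to $\x$. This average is the definition of the grading
$s(\x)$.

In this section only, we also use that $\HFK(K,a)$ is zero for $a>g$ and nonzero for
$a=g$ \cite[Theorem 1.2]{OS-genus}, and that $\HFK(K,g)\cong\Z$ for fibered $K$
\cite[Theorem 1.1]{OS-fibered}.

\begin{proof}[Proof of Theorem~\ref{thm:genus} and Corollary~\ref{cor:fibered}]
\emph{Symmetry.} In the diagram for $C(l)$, reverse the orientation of $\Sigma$, exchange
the two sets of curves, and exchange the base points. The new diagram represents the same
oriented knot in $S^3_0(K)$, and reflecting the disks identifies the two relatively
graded complexes. The class $[P]\in H_2(S^3_0(K))$ changes sign, and hence so does $s$.
By (a), $\HFL(K,s)\cong\HFL(K,-s)$.

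\emph{A filtration.} Take an annulus $[-1,1]\times\R/\Z\subset\Sigma-\betas_0$ with
coordinates $(t,\theta)$, in which $m=\{t=0\}$, $l=\{\theta=0\}$, and $\alphas$ is
horizontal. Direct $\theta$ so that $P$ drops by one as $\theta$ increases through $0$.
Let $\Delta=\{|\theta|\le\epsilon\}$ be disjoint from $\alphas$. Isotope $l$ to the graph
$l'$ of a bump function $f(t)$ that rises from $0$ to $f(0)=1$ and falls back to $0$. The
trace of this isotopy is $F=\{0<\theta<f(t)\}$, and $P'=P+F$ plays the role of $P$ for
$l'$. See Figure~\ref{fig:finger}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1]
\fill[gray!20] (-4,-0.6) rectangle (4,0.6);
\draw[dotted] (-4,-1.5) rectangle (4,1.5);
\draw[thick] (-4,0)--(-3.6,0) .. controls (-2.6,0) and (-2.3,0.6) .. (-2,1.5);
\draw[thick] (4,0)--(3.6,0) .. controls (2.6,0) and (2.3,0.6) .. (2,1.5);
\draw[thick] (-2,-1.5) .. controls (-1.7,-0.6) and (-1.2,0) .. (0,0)
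             .. controls (1.2,0) and (1.7,-0.6) .. (2,-1.5);
\draw (-4,-1.05)--(4,-1.05) node[right] {$\alphas$};
\fill (0,0) circle (1.5pt) node[above] {$v$};
\node[right] at (4,0) {$l'$};
\node[left] at (-4,-0.35) {$\Delta$};
\node at (0,-0.33) {\small $1$};
\node at (1.8,0) {\small $0$};
\node at (-3.5,0.33) {\small $-1$};
\node at (3.5,0.33) {\small $-1$};
\end{tikzpicture}
\caption{The longitude $l'$. The top and bottom edges are identified. The numbers are the
multiplicities of $P'$ in $\Delta$, after subtracting a multiple of $\Sigma$.}
\label{fig:finger}
\end{figure}

The curve $l'$ cuts $\Delta$ into a cap below $v$, two upper corners, and a middle region.
The base points lie in the cap and the middle region. Outside $\Delta$, the curve consists
of $l-\Delta$ and two arcs $m',m''$ parallel to $m$. If a domain vanishes at the base
points, its boundary on $l'$ is a path in $l'-v$. Both corners lie on the same side of
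$l'$, so for a nonnegative domain this path can pass the corners in only one direction.
Name the arcs so that the differential can move only forwards in the list
$m',\ l-\Delta,\ m''$. This filters $C(l')$. A domain that preserves the filtration level
vanishes on $\Delta$, so by Lemma~\ref{lem:cut} the three subquotients have homology
$\HFK(K)$, $\HFL(K)$ and $\HFK(K)$.

Write $\x',\x''$ for the copies on $m',m''$ of a generator $\x$ of $C(m)$. We have
$e(F)=0$, $n_v(F)=1$ and $n_{\x'}(F)=n_{\x''}(F)=\half$, while $n_\y(F)=0$ for $\y$ on
$l-\Delta$. By \eqref{eq:s}, the generators $\x'$ and $\x''$ have grading $A(\x)-\half$
in $C(l')$, and $\y$ has grading $s(\y)-1$. Thus $\HFL(K,s)$ is the homology of a
filtered complex whose subquotients have homology
\begin{equation}\label{eq:three}
\HFK(K,s+\half),\qquad \HFL(K,s+1),\qquad \HFK(K,s+\half).
\end{equation}

\emph{Vanishing.} For $s>g-\half$ the outer groups in \eqref{eq:three} vanish, so
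$\HFL(K,s)\cong\HFL(K,s+1)$. Since $C(l)$ is finitely generated, all these groups are
zero.

\emph{Nonvanishing.} For $s=g-\half$ the middle group vanishes. With $G=\HFK(K,g)\ne0$,
we get an exact sequence
\[
G\xrightarrow{\ \delta\ }G\longrightarrow\HFL(K,g-\half)\longrightarrow G
\xrightarrow{\ \delta\ }G,
\]
where $\delta$ goes from the copy on $m'$ to the copy on $m''$. To find its degree, let
$A(\x)=g$. The $\alphas$ segment through $\x$ cuts off the tip of $F$, a bigon $B$ of
index one with vertices $\x',\x''$. Normalize $P'$ as in Figure~\ref{fig:finger}, so that
$n_v(P')=\half$. Then $B-P'$ vanishes at the base points and equals $1$ on the corners, so
it is a domain from $\x'$ to $\x''$. By (b) and \eqref{eq:s}, its index is
\[
1-e(P')-2n_{\x'}(P')=1-(2s+1)=1-2g.
\]
As the differential has degree $-1$, the map $\delta$ lowers the Maslov grading of $G$ by
$2g>0$. It therefore misses the highest nonzero degree of $G$, and
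$\HFL(K,g-\half)\neq0$. If $K$ is fibered then $G\cong\Z$ and $\delta=0$, which gives the
corollary.
\end{proof}

\section{A Heegaard diagram for the double}\label{sec:diagram}

Let $\Delta$ now be a small disk around $v$, disjoint from $\alphas\cup\betas_0$. Choose
$z,w\in l\cap\Delta$ on the same side of $m$, with $w$ the nearer to $v$. They divide $l$
into a short arc $\varepsilon\subset\Delta$ and a long arc $\eta$, which crosses $m$ once.
Let $E$ be a thin disk neighborhood of $\eta$. Let $\tau$ be a Dehn twist of either sign
along $\partial E$, supported in a collar $R\subset E-\eta$ of $\partial E$. Put
\[
b=\tau(m),\qquad \mathcal H=(\Sigma,\alphas,\{b\}\cup\betas_0;z,w).
\]

\begin{prop}\label{prop:diagram}
The diagram $\mathcal H$ represents $K_L\subset S^3$. The two signs of $\tau$ give the two
signs of the clasp.
\end{prop}

\begin{proof}
Turning the disk $E-R$ through one revolution gives an isotopy $\tau_t$, supported in $E$,
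from the identity to $\tau$. So $b$ is isotopic to $m$ in $\Sigma-\betas_0$, and the
three-manifold is $S^3$.

The arc $\varepsilon$ misses $\alphas$. It also misses $m\cup\betas_0$, so
$\tau(\varepsilon)$ misses $b\cup\betas_0$. In a collar $\Sigma\times[0,1]$ of the Heegaard
surface, the knot of $\mathcal H$ is therefore
\[
(\varepsilon\times\{0\})\ \cup\ (\{z,w\}\times[0,1])\ \cup\ (\tau(\varepsilon)\times\{1\}).
\]
Apply the map $(p,t)\mapsto(\tau_t^{-1}(p),t)$, which is isotopic to the identity. The
knot becomes the boundary of the band $\varepsilon\times[0,1]$, except that the sides
$\{z,w\}\times[0,1]$ now make one full twist about each other in $E\times[0,1]$. Shrink $E$
along $l$ to a small disk, lengthening $\varepsilon$. The band then fills all but a short
piece of the annulus $l\times[0,1]$, and its ends are hooked by the full twist. The core of
this annulus is isotopic to $K$. Its boundary curves have linking number zero, because $l$
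is the Seifert longitude. This is the description of $K_L$.
\end{proof}

Draw $E$ as the round disk $r\le2$, with $R=\{1\le r\le2\}$, with $m$ as the vertical
diameter, and with $z$ on the left and $w$ on the right (Figure~\ref{fig:twist}). The arc
$\varepsilon$ leaves $z$ horizontally to the left and returns to $w$ from the right. In
$R$, the curve $b$ consists of the two spirals
\[
r=2-t,\qquad \theta=\pm\tfrac\pi2+2\pi t,\qquad 0\le t\le1.
\]
The other sign of $\tau$ only reflects this picture in the horizontal axis. Entering from
the top, $b$ meets $\varepsilon$ successively at
\[
p_1=(-\tfrac74,0),\quad p_2=(\tfrac54,0),\quad p_3=(-\tfrac54,0),\quad p_4=(\tfrac74,0),
\]
where it is moving down, up, up and down. Let $a_i\subset b$ be the arc from $p_i$ to
$p_{i+1}$, with indices modulo $4$. We need three features of the picture.
\begin{enumerate}
\item[(i)] In order along $b$, the crossings with $\varepsilon$ have signs $+,-,-,+$.
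\item[(ii)] In order along $\varepsilon$, the crossings are $p_3,p_1,p_4,p_2$, with signs
$-,+,+,-$.
\item[(iii)] Outside $\Delta$, the curve $b$ consists of $m-\Delta\subset a_0$ and four
parallel copies of $l-\Delta$, one in each $a_i$. The copies in $a_1$ and $a_3$ run in the
same direction.
\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.35]
\begin{scope}
\clip (0,0) circle (2);
\fill[gray!25] (-0.55,-2.1) rectangle (-0.2,2.1);
\end{scope}
\draw[dotted] (0,0) circle (2);
\draw[dotted] (0,0) circle (1);
\draw[thick] (0,2.6)--(0,2);
\draw[thick,domain=0:1,samples=120,variable=\t]
  plot ({(2-\t)*cos(90+360*\t)},{(2-\t)*sin(90+360*\t)});
\draw[thick] (0,1)--(0,-1);
\draw[thick,domain=0:1,samples=120,variable=\t]
  plot ({(2-\t)*cos(270+360*\t)},{(2-\t)*sin(270+360*\t)});
\draw[thick,->] (0,-2)--(0,-2.6) node[right] {$b$};
\draw[dashed,->] (-0.75,0)--(-2.8,0) node[above] {$\varepsilon$};
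\draw[dashed] (2.8,0) node[above] {$\varepsilon$} --(0.6,0);
\fill (-0.75,0) circle (1.3pt) node[above] {$z$};
\fill (0.6,0) circle (1.3pt) node[above] {$w$};
\foreach \c in {-1.75,-1.25,1.25,1.75} \fill (\c,0) circle (1pt);
\node at (-1.9,0.17) {\scriptsize $p_1$};
\node at (-1.4,0.17) {\scriptsize $p_3$};
\node at (1.42,-0.17) {\scriptsize $p_2$};
\node at (1.92,-0.17) {\scriptsize $p_4$};
\node[right] at (0,2.35) {$a_0$};
\node[fill=white,inner sep=1pt] at (0.38,-1.41) {$a_1$};
\node[right] at (0,-0.5) {$a_2$};
\node[fill=white,inner sep=1pt] at (0.4,1.49) {$a_3$};
\end{tikzpicture}
\caption{The curve $b$ in $E$. The two dashed segments join outside $E$ to form
$\varepsilon$. The shaded strip is $E-\Delta$. On $\Sigma$ it is stretched along almost
all of $l$, and it contains $\alphas\cap E$.}
\label{fig:twist}
\end{figure}

\section{The double; computation of the homology}\label{sec:computation}

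\begin{proof}[Proof of Theorem~\ref{thm:main}]
We compute $\HFK(K_L)$ from $\mathcal H$.

\emph{Generators.} For a domain $D$ from $\x$ to $\y$, the difference
$A(\x)-A(\y)=n_z(D)-n_w(D)$ is the intersection number of $\partial D$ with $\varepsilon$,
suitably oriented. Only the part of $\partial D$ on $b$ contributes. This part is a path
between the $b$-coordinates of $\x$ and $\y$ plus a multiple of $b$, and
$\varepsilon\cdot b=0$. By (i), the generators on $a_0,a_1,a_2,a_3$ therefore have
Alexander gradings
\[
A_0,\qquad A_0\pm1,\qquad A_0,\qquad A_0\mp1
\]
for some constant $A_0$. By (iii), the generators on $a_1$ and $a_3$ correspond
bijectively, with equal intersection signs. So the polynomial in (c) has the form
$T^{A_0}(cT+c'+cT^{-1})$. It is nonzero and invariant under $T\mapsto T^{-1}$, so $A_0=0$.
Hence the generators of grading $1$ are those on one of $a_1,a_3$, and the generators of
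grading $-1$ are those on the other.

\emph{Disks.} Fix $i\in\{1,3\}$, and let $D\ge0$ be a domain between two generators on
$a_i$ with $n_z(D)=n_w(D)=0$. The part of $\partial D$ on $b$ is a path in $a_i-\Delta$
plus $kb$, for some $k\in\Z$. By (ii), the multiplicities of $D$ along $\varepsilon$ are,
up to an overall sign,
\[
0,\quad -k,\quad 0,\quad k,\quad 0.
\]
Thus $k=0$. Then $\partial D$ misses $\Delta$, and so $D$ vanishes on $\Delta$.
Conversely, a domain that vanishes on $\Delta$ vanishes at $z$ and $w$. By
Lemma~\ref{lem:cut} and (iii), the complex generated on $a_i$ is $C(l)$.

\emph{Gradings.} Two generators of $C(l)$ with the same $s$ are joined by a domain that
vanishes on $\Delta$. It is also a domain in $\mathcal H$, with the same index by (b). So
the isomorphism preserves the relative Maslov grading.
\end{proof}

Finally, we check that the isomorphism also respects the extension \eqref{eq:gr} of the
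grading to generators with different $s$.

\begin{prop}\label{prop:gr}
Let $i\in\{1,3\}$. For all generators $\x,\y$ of $\mathcal H$ on $a_i$, regarded also as
generators of $C(l)$, we have $M(\x)-M(\y)=\gr(\x,\y)$.
\end{prop}

\begin{proof}
Identify $l-\Delta$ with $a_i-\Delta$, and let $D$ and $k$ be as in \eqref{eq:gr}. Orient
$m$ so that crossing it from right to left in Figure~\ref{fig:twist} raises $D$ by $k$.
Then $n_v(D)=n_w(D)+k/2$. Let $Q$ be the trace of the isotopy $\tau_t(m)$, so that
$\partial Q=b-m$ and $e(Q)=0$. Then $D+kQ$ is a domain from $\x$ to $\y$ in $\mathcal H$.

The chain $Q$ vanishes outside $E$. A radial segment of $R$ not contained in $m$ crosses
the two spirals in opposite directions, so along it $Q$ takes the values $0,\pm1,0$. In
particular $Q$ vanishes on $E-R$, and $n_p(Q)=\pm\half$ for $p\in a_i-m$. This number
drops by one where $a_i$ crosses $m$ from right to left. All generators on $a_i$ lie to the
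left of $m$, so $n_\x(Q)=n_\y(Q)=-\half$. By (b) and (c),
\[
M(\x)-M(\y)=e(D)+n_\x(D)+n_\y(D)-k-2n_w(D)=\gr(\x,\y).\qedhere
\]
\end{proof}

\begin{remark}
In the last two sections the framing of $l$ served only to identify the twisting of the
double. With an $n$-framed longitude, the same proof identifies the knot Floer homology of
the $n$-twisted double in gradings $\pm1$ with that of the core of the surgery in
$S^3_n(K)$. This recovers Hedden's extension of the theorem \cite[Section 3]{He-Wh}.
\end{remark}

\end{document}
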